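\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\convsum}{\sum_{\substack{n_1+n_2=n\\ n_1\in\Z\setminus\{0,n\}}}}

\title{Convolution identities for complex-indexed divisor functions\\ from one Mellin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fedosova and Klinger-Logan which evaluates
\[
\convsum \mathcal Q(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2),
\]
for complex $r_1,r_2$ and a hypergeometric weight $\mathcal Q$, through Hecke eigenforms and their $L$-values. The identity is the Mellin transform of Cohen's kernel, a sum over integer matrices of determinant $n$. One substitution turns every matrix without zero entries into Euler's integral along a semicircle, and one application of the Lipschitz formula accounts for all other matrices. The argument applies directly to all admissible parameters, so the convolution sum is never continued analytically.
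\end{abstract}

\section{Introduction}

The subject of this paper is an exact formula for the convolution sums
\begin{equation}\label{eq:convsum}
\convsum \mathcal Q(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2).
\end{equation}
Here $n$ is a positive integer, $r_1,r_2\in\C$, and $\sigma_r(m)$ is the sum of the $r$-th powers of the positive divisors of $m$. A simple instance of the formula is
\begin{equation}\label{eq:example}
\convsum\Big(2+\frac{n_2-n_1}{n}\log\Big|\frac{n_1}{n_2}\Big|\Big)\sigma_0(n_1)\sigma_0(n_2)=\big(2-\log(4\pi^2n)\big)\sigma_0(n).
\end{equation}

Prompted by a conjecture from string theory, Fedosova, Klinger-Logan and Radchenko \cite{FKLR} used holomorphic projection to prove \eqref{eq:example} and its analogues for even integers $r_1,r_2$. Fedosova and Klinger-Logan \cite{FKL} then treated complex indices, with applications to modular graph functions. Read from right to left, their identity is a form of the exact formula for the twisted second moment of Hecke $L$-functions due to Kuznetsov and to Iwaniec and Sarnak; see \cite[Theorem 4.2]{BF}, \cite[Theorem 17]{IS} and \cite{Wei}.

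The statement requires some notation. Given $d,r_1,r_2\in\C$, let $k=2d+r_1+r_2+2$. For nonzero integers $n_1,n_2$ with sum $n$, put
\[
G_\pm={}_2F_1\Big(d+1,d+r_1+1;k;\frac{n}{n_1}\pm i0\Big),
\]
and let $\mathcal Q$ be determined by
\begin{equation}\label{eq:Q}
\begin{split}
\Gamma(k)\Big|\frac{n_1}{n}\Big|^{d+1}\mathcal Q(n_1,n_2)={}&(G_+-G_-)\,i^{k+1}\sin(\pi r_2/2)\\
&+(G_++G_-)\cdot\begin{cases}i^k\cos(\pi r_2/2),&n_1>0,\\ \cos(\pi r_1/2),&n_1<0.\end{cases}
\end{split}
\end{equation}
The boundary terms involve
\begin{equation}\label{eq:Z}
Z_d^{(\rho,r)}=\frac{(2\pi)^{r}\zeta(1-r)}{\Gamma(d+\rho+r+1)\Gamma(d+r+1)}+\frac{(2\pi n)^{-r}\zeta(1+r)}{\Gamma(d+1)\Gamma(d+\rho+1)}.
\end{equation}
The two poles at $r=0$ cancel, so \eqref{eq:Z} defines an entire function of $(d,\rho,r)$. Finally, $\mathcal F_k$ denotes the basis of normalized Hecke eigenforms $f(z)=\sum_{m\ge1}a_f(m)e^{2\pi imz}$ of the space $S_k$ of cusp forms of weight $k$ for $SL_2(\Z)$.

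\begin{letterthm}\label{thm:A}
Let $n\ge1$ be an integer and let $d,r_1,r_2\in\C$. Suppose that $k=2d+r_1+r_2+2$ is an even integer, $k\ge4$, and that
\begin{equation}\label{eq:cond}
d,\quad d+r_1,\quad d+r_2,\quad d+r_1+r_2\quad\text{have positive real part.}
\end{equation}
Then the series \eqref{eq:convsum} converges absolutely, and
\begin{equation}\label{eq:main}
\begin{split}
\convsum&\mathcal Q(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2)=-i^kZ_d^{(r_1,r_2)}\sigma_{-r_1}(n)-Z_d^{(r_2,r_1)}\sigma_{-r_2}(n)\\
&+\frac{i^k\,\Gamma(k-1)}{(4\pi)^{k-1}(2\pi)^{r_2}}\sum_{f\in\mathcal F_k}\frac{L(d+r_2+1,f)\,L(d+r_1+r_2+1,f)}{\Gamma(d+1)\Gamma(d+r_1+1)\langle f,f\rangle}\,\frac{a_f(n)}{n^{d+r_1+r_2}}.
\end{split}
\end{equation}
\end{letterthm}

This contains \cite[Theorem A]{FKL}, where $k\ge6$, $\Re d>0$ and $\Re r_1,\Re r_2\ge0$. The last term of \eqref{eq:main} is printed there with a minus sign. That is a misprint, as we check in Section~\ref{sec:examples}; the examples following that theorem have the plus sign. The wider range \eqref{eq:cond} is the one known for the second moment formula \cite{Wei}.

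There are two earlier routes to the formula with complex indices. In \cite{BF,FKL} one starts from the Petersson trace formula, opens the Kloosterman sums, applies the functional equation of the Estermann zeta function, and evaluates Bessel or Mellin--Barnes integrals. This is done for restricted parameters, and the result is then continued analytically.

The second route, which is the closest to ours, is Wei's relative trace formula \cite{Wei}, a classical version of the work of Wei, Yang and Zhao \cite{WYZ}. Wei takes a double Mellin transform of the kernel of the Hecke operator $T_n$, and obtains the divisor functions by sorting the matrices of determinant $n$ according to the product of their off-diagonal entries. The ranges $n_1<0$, $0<n_1<n$ and $n_1>n$ are computed separately, the middle one for $r_1\notin\Z$. The matrices with a zero entry give four more double integrals, of two different kinds. These converge together when $\Re r_1,\Re r_2>1$, so the identity again has to be continued.

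We sort the matrices in the same way, but start from Cohen's kernel, which needs only one integration. Its Mellin transform at integer parameters was computed, with the help of the Lipschitz formula, by Kohnen and Zagier \cite{KZ} and, for determinant $n$, by Fukuhara \cite{Fu}. What we add is a pair of observations which remove the separate computations and the continuation.
\begin{enumerate}
\item[(i)] For a matrix with lower row $(\gamma,\delta)$ and no zero entry, the substitution $u=\gamma z/(\gamma z+\delta)$ gives Euler's integral along one of the two semicircles from $0$ to $1$. These integrals are $G_+$ and $G_-$, up to a common factor. Thus $\mathcal Q$ appears in the form \eqref{eq:Q} for all $n_1$ at once, and the same substitution proves absolute convergence.
\item[(ii)] The matrices with a zero entry need not be divided into disjoint families. They form four overlapping Lipschitz series, which symmetry reduces to one. The overlap consists of two powers of $y$. Cutting these at $y=1$, as in the classical argument of Riemann and Hecke, makes all Mellin integrals converge throughout \eqref{eq:cond}. The four terms of $Z_d^{(r_1,r_2)}$ and $Z_d^{(r_2,r_1)}$ then come from one gamma integral, with no use of the functional equation of $\zeta$.
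\end{enumerate}

After two examples, we recall in Section~\ref{sec:prelim} the three classical formulas that we use, due to Hecke, Lipschitz and Euler. Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:A}, including everything that is needed about Cohen's kernel.

\subsection{Examples}\label{sec:examples}

Let $d=1$ and $r_1=r_2=0$, so that $k=4$. From $\frac16\xi^2\,{}_2F_1(2,2;4;\xi)=(1-\frac2\xi)\log(1-\xi)-2$ we see that $\mathcal Q$ is $-2$ times the weight in \eqref{eq:example}. Since $Z_1^{(0,0)}=2-\log(4\pi^2n)$, Theorem~\ref{thm:A} gives \eqref{eq:example}. This is the case of \cite[Theorem 1]{FKLR} that is left aside in \cite{FKL}.

Next let $n=1$, $d=2$ and $r_1=r_2=3$, so that $k=12$ and $\mathcal F_k=\{\Delta\}$. The cosines in \eqref{eq:Q} vanish, and $G_+=G_-$ because $n/n_1<1$. Hence $\mathcal Q=0$, and \eqref{eq:main} reduces to
\[
2\zeta(4)=\frac{\Gamma(11)}{(4\pi)^{11}}\,\frac{L(6,\Delta)L(9,\Delta)}{\langle\Delta,\Delta\rangle}.
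\]
Both $L$-values are positive, since $\Delta(iy)>0$ for $y>0$. The last term of \eqref{eq:main} therefore cannot have the opposite sign.

\section{Preliminaries}\label{sec:prelim}

We write $z=x+iy$ for a point of the upper half-plane $\mathbb H$. All complex powers are principal. Since $k$ is even, $i^{-k}=i^k$. The Mellin transform of a function $g$ on $(0,\infty)$ is $\widetilde g(t)=\int_0^\infty g(y)y^{t-1}\,dy$.

\subsection{$L$-functions}

The basis $\mathcal F_k$ is orthogonal for the Petersson product $\langle f,g\rangle=\int_{SL_2(\Z)\backslash\mathbb H}f\bar g\,y^{k-2}\,dx\,dy$. Each $f\in\mathcal F_k$ has real coefficients and satisfies $T_nf=a_f(n)f$, $f(z)\ll y^{-k/2}$ and $a_f(m)\ll m^{k/2}$. The series $L(s,f)=\sum_{m\ge1}a_f(m)m^{-s}$ extends to an entire function, and Hecke's integral, after the change of variable $y\mapsto1/y$, reads
\begin{equation}\label{eq:hecke}
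\int_0^\infty f(iy)y^{t-1}\,dy=i^k(2\pi)^{t-k}\Gamma(k-t)L(k-t,f).
\end{equation}

\subsection{The Lipschitz formula}

For $\Re s>1$ and $z\in\mathbb H$,
\begin{equation}\label{eq:lipschitz}
\ell_s(z):=\sum_{j\in\Z}\Big(\frac{z+j}{i}\Big)^{-s}=\frac{(2\pi)^s}{\Gamma(s)}\sum_{m\ge1}m^{s-1}e^{2\pi imz}.
\end{equation}
This is a case of Poisson summation. See \cite{KR}, where it is also used to derive the functional equation of $\zeta$.

\subsection{Hypergeometric functions}

For $s\in\C$, $0<\Re t<k$ and $\xi\in\C\setminus[1,\infty)$, Euler's integral \cite[15.6.1]{NIST} is
\[
\int_0^1u^{t-1}(1-u)^{k-t-1}(1-\xi u)^{-s}\,du=\frac{\Gamma(t)\Gamma(k-t)}{\Gamma(k)}\,{}_2F_1(s,t;k;\xi).
\]
Let $\mathcal C_+$ and $\mathcal C_-$ be the upper and lower halves of the circle $|u-\frac12|=\frac12$, both oriented from $0$ to $1$. If $\pm\Im\xi>0$, the cut $\{u:\xi u\ge1\}$ lies in the half-plane $\pm\Im u<0$, so Cauchy's theorem lets us replace $[0,1]$ by $\mathcal C_\pm$. Now let $\xi$ tend to a real number other than $1$. Then $1-\xi u$ stays bounded away from zero on $\mathcal C_\pm$, and dominated convergence gives
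\begin{equation}\label{eq:euler}
\int_{\mathcal C_\pm}u^{t-1}(1-u)^{k-t-1}(1-\xi u)^{-s}\,du=\frac{\Gamma(t)\Gamma(k-t)}{\Gamma(k)}\,{}_2F_1(s,t;k;\xi\pm i0),\qquad\xi\in\mathbb R\setminus\{1\}.
\end{equation}

\section{Proofs}\label{sec:proofs}

Put
\[
s=d+1,\qquad t=d+r_1+1,\qquad N=\Gamma(t)\Gamma(k-t)\,n^{-s}.
\]
Then
\[
r_1=t-s,\qquad r_2=k-s-t,\qquad k-t=d+r_2+1,\qquad k-s=d+r_1+r_2+1,
\]
and \eqref{eq:cond} says that $\Re s$ and $\Re t$ lie in the interval $(1,k-1)$. Implied constants may depend on $n,k,s,t$.

Let $\mathcal M_n$ be the set of integer matrices $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ of determinant $n$, with $M$ and $-M$ identified. \emph{Cohen's kernel} is the series
\begin{equation}\label{eq:kernel}
K_n(z)=\sum_{M\in\mathcal M_n}\phi_{s,M}(z),\qquad\phi_{s,M}(z)=\Big(\frac{Mz}{i}\Big)^{-s}(\gamma z+\delta)^{-k},\qquad Mz=\frac{\alpha z+\beta}{\gamma z+\delta}.
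\end{equation}
We write
\begin{equation}\label{eq:split}
K_n(iy)=R(y)+E(y),
\end{equation}
where $R$ collects the terms with $\alpha\beta\gamma\delta\ne0$ and $E$ those with $\alpha\beta\gamma\delta=0$. Theorem~\ref{thm:A} is the Mellin transform of \eqref{eq:split} at $t$. The next three subsections treat the three terms in turn.

\subsection{Toward Theorem \ref{thm:A}: Contribution from cusp forms}

The first lemma is Cohen's; see \cite[\S1.2]{KZ} and, for complex $s$, \cite[\S5]{DO}. We include a proof.

\begin{lemma}\label{lem:cusp}
For $1<\Re s<k-1$, the series \eqref{eq:kernel} converges absolutely and
\[
K_n(z)=\frac{(2\pi)^s\,\Gamma(k-1)}{\Gamma(s)\,(4\pi n)^{k-1}}\sum_{f\in\mathcal F_k}\frac{a_f(n)L(k-s,f)}{\langle f,f\rangle}f(z).
\]
\end{lemma}

\begin{proof}
Let $v,w$ be the rows of $M$. In any region $|x|\le T$, $y\ge1/T$ we have
\[
\phi_{s,M}(z)\ll|\alpha z+\beta|^{-\Re s}|\gamma z+\delta|^{\Re s-k}\ll_T|v|^{-\Re s}|w|^{\Re s-k}.
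\]
For fixed $w$, the possible $v$ lie on a line and are at least $|w|/n$ apart, so $O(X)$ of them satisfy $|v|\le X|w|$ when $X\ge1$. As $\Re s>1$, those with $|v|\ge|w|$ contribute $O(|w|^{-k})$, which is summable over $w\in\Z^2\setminus\{0\}$. For the terms with $|v|<|w|$, exchange the rows and use $\Re(k-s)>1$. Thus \eqref{eq:kernel} converges absolutely, uniformly in the region and locally uniformly in $s$.

The weight $k$ action of $SL_2(\Z)$ permutes the terms, and each term tends to $0$ as $y\to\infty$. Hence $K_n\in S_k$. As $S_4=0$, we may assume $k\ge6$. By the definition of the Hecke operator, $K_n=n^{1-k}T_nK_1$, so it suffices to compute $\langle K_1,f\rangle$ for $f\in\mathcal F_k$.

Grouping the matrices by their lower row shows that $K_1$ is the Poincar\'e series formed from the periodic function $\ell_s$. Unfolding and \eqref{eq:lipschitz} give
\[
\langle K_1,f\rangle=\int_0^\infty\!\!\int_0^1\ell_s(z)\overline{f(z)}\,y^{k-2}\,dx\,dy=\frac{(2\pi)^s\,\Gamma(k-1)}{\Gamma(s)\,(4\pi)^{k-1}}\,L(k-s,f).
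\]
The integral and the Dirichlet series converge absolutely for $1<\Re s<k/2-1$, by the bounds on $f$ and $a_f(m)$ and because $\ell_s(z)\ll y^{-\Re s}$. The outer terms are holomorphic in $s$, so they agree for $1<\Re s<k-1$.
\end{proof}

\subsection{Toward Theorem \ref{thm:A}: Contribution from matrices without zero entries}

\begin{lemma}\label{lem:regular}
We have
\[
\widetilde R(t)=N\convsum\mathcal Q(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2),
\]
and both sides converge absolutely.
\end{lemma}

\begin{proof}
Normalize $M$ by $\delta>0$. Put $n_1=-\beta\gamma$, $n_2=\alpha\delta$ and $\eta=\sgn n_1$, and let $\pm$ be the sign of $\gamma$. Then $n_1+n_2=n$. The matrices with a given $n_1\ne0,n$ correspond bijectively to the choices of this sign, of a positive divisor $|\gamma|$ of $n_1$, and of a positive divisor $\delta$ of $n_2$.

As $y$ runs from $0$ to $\infty$, the point $u=i\gamma y/(i\gamma y+\delta)$ traverses $\mathcal C_\pm$. Since $M(iy)=\frac\beta\delta+\frac{nu}{\gamma\delta}$, we have
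\[
i\gamma y+\delta=\frac{\delta}{1-u},\qquad
y=\frac{\delta}{|\gamma|}\,e^{\mp\pi i/2}\frac{u}{1-u},\qquad
\frac{M(iy)}{i}=\frac{|\beta|}{\delta}\,e^{\pm\eta\pi i/2}\Big(1-\frac{n}{n_1}u\Big).
\]
The numbers $u$, $1-u$ and $M(iy)/i$ have positive real part. Hence the principal arguments in the last two equations add up with no multiple of $2\pi$ left over, and we may take powers factor by factor. With $dy/y=du/(u(1-u))$ this gives
\begin{equation}\label{eq:substitution}
\phi_{s,M}(iy)\,y^{t-1}\,dy=\frac{e^{\mp\pi i(t+\eta s)/2}}{|n_1|^{s}\,|\gamma|^{r_1}\,\delta^{r_2}}\;u^{t-1}(1-u)^{k-t-1}\Big(1-\frac{n}{n_1}u\Big)^{-s}du.
\end{equation}
By \eqref{eq:euler}, the matrices with a given $n_1$ therefore contribute
\begin{equation}\label{eq:onen1}
\frac{N}{\Gamma(k)}\Big|\frac{n}{n_1}\Big|^{s}\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2)\sum_\pm e^{\mp\pi i(t+\eta s)/2}G_\pm
\end{equation}
to $\widetilde R(t)$. The exponential equals $i^ke^{\pm\pi ir_2/2}$ if $n_1>0$. It equals $e^{\mp\pi ir_1/2}$ if $n_1<0$, and then $G_+=G_-$. So the sum over $\pm$ is the right-hand side of \eqref{eq:Q}, and \eqref{eq:onen1} equals $N\mathcal Q(n_1,n_2)\sigma_{-r_1}(n_1)\sigma_{-r_2}(n_2)$.

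It remains to justify termwise integration. The function $1-nu/n_1$ has no zero on the circle $|u-\frac12|=\frac12$, and it tends to $1$ uniformly there as $|n_1|\to\infty$. Thus $(1-nu/n_1)^{-s}$ is bounded on $\mathcal C_\pm$ independently of $n_1$. Integrating the absolute value of \eqref{eq:substitution} and summing over the matrices with a given $n_1$, we get at most a constant times
\[
|n_1|^{-\Re s}\sigma_{-\Re r_1}(n_1)\sigma_{-\Re r_2}(n_2)\ll_\varepsilon|n_1|^{-1-\mu+\varepsilon},
\]
where $\mu>0$ is the smallest of the four real parts in \eqref{eq:cond}. For $0<\varepsilon<\mu$ this is summable over $n_1$.
\end{proof}

\subsection{Toward Theorem \ref{thm:A}: Contribution from matrices with a zero entry}

\begin{lemma}\label{lem:boundary}
The integral $\widetilde E(t)$ converges absolutely, and
\[
\widetilde E(t)=N\Big(i^kZ_d^{(r_1,r_2)}\sigma_{-r_1}(n)+Z_d^{(r_2,r_1)}\sigma_{-r_2}(n)\Big).
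\]
\end{lemma}

\begin{proof}
We keep $k$ and $s$ fixed and regard $t$ as a variable. Multiplication by $W=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on the left or on the right exchanges the rows or the columns of $M$, up to signs. From \eqref{eq:kernel},
\begin{equation}\label{eq:symmetry}
\phi_{s,WM}=i^k\phi_{k-s,M},\qquad\phi_{s,MW}(iy)=(iy)^{-k}\phi_{s,M}(i/y).
\end{equation}
Let $A(y)$ be the sum of $\phi_{s,M}(iy)$ over the matrices with a zero in the first column. Summing over $\beta$ when $\gamma=0$, and using the first symmetry when $\alpha=0$, we find
\[
A(y)=\sum_{\substack{ab=n\\ a,b>0}}\Big(b^{s-k}\ell_s(iay)+i^kb^{-s}\ell_{k-s}(iay)\Big).
\]
The matrices with a zero in both columns correspond to the terms $j=0$ in \eqref{eq:lipschitz}. Their sum is
\[
P(y)=c\,\big(y^{-s}+i^ky^{s-k}\big)=(iy)^{-k}P(1/y),\qquad\text{where }c=\sum_{\substack{ab=n\\ a,b>0}}a^{-s}b^{s-k}.
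\]
By the second symmetry, $E(y)=A(y)+(iy)^{-k}A(1/y)-P(y)$. Define $D=A-P$ on $(0,1)$ and $D=A$ on $[1,\infty)$. Then
\begin{equation}\label{eq:ED}
E(y)=D(y)+(iy)^{-k}D(1/y)\qquad(y\ne1).
\end{equation}
The first series in \eqref{eq:lipschitz} shows that $D$ is bounded near $0$, and the second that $D$ decays exponentially at infinity. So $\widetilde D(t)$ converges absolutely and is holomorphic for $\Re t>0$. By \eqref{eq:ED}, the same holds for
\[
\widetilde E(t)=\widetilde D(t)+i^k\widetilde D(k-t)
\]
in the strip $0<\Re t<k$.

For $\Re t>k$ we can integrate the second series in \eqref{eq:lipschitz} term by term, and we obtain
\begin{equation}\label{eq:D}
\widetilde D(t)=H(s,t)+i^kH(k-s,t)-c\,\Big(\frac1{t-s}+\frac{i^k}{t+s-k}\Big),
\end{equation}
where
\[
H(s,t)=(2\pi)^{s-t}\,\frac{\Gamma(t)}{\Gamma(s)}\,\zeta(1+t-s)\,n^{-t}\sigma_{s+t-k}(n).
\]
By the identity theorem, \eqref{eq:D} holds whenever $\Re t>0$ and $t\ne s,k-s$. The rational terms cancel in $\widetilde D(t)+i^k\widetilde D(k-t)$, which leaves
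\[
\widetilde E(t)=i^k\big[H(k-s,t)+H(s,k-t)\big]+\big[H(k-s,k-t)+H(s,t)\big].
\]
Since $\sigma_r(n)=n^r\sigma_{-r}(n)$, the two brackets are
\begin{align*}
N\sigma_{-r_1}(n)\Big(\frac{(2\pi)^{r_2}\zeta(1-r_2)}{\Gamma(k-s)\Gamma(k-t)}+\frac{(2\pi n)^{-r_2}\zeta(1+r_2)}{\Gamma(s)\Gamma(t)}\Big)&=N\sigma_{-r_1}(n)Z_d^{(r_1,r_2)},\\
N\sigma_{-r_2}(n)\Big(\frac{(2\pi)^{r_1}\zeta(1-r_1)}{\Gamma(k-s)\Gamma(t)}+\frac{(2\pi n)^{-r_1}\zeta(1+r_1)}{\Gamma(s)\Gamma(k-t)}\Big)&=N\sigma_{-r_2}(n)Z_d^{(r_2,r_1)}.
\end{align*}
This proves the lemma for $t\ne s,k-s$, that is, for $r_1r_2\ne0$. Both sides of the lemma are continuous in $t$, so it holds at these points too.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:A}}

By \eqref{eq:split}, Lemma~\ref{lem:cusp} and \eqref{eq:hecke},
\[
\widetilde R(t)+\widetilde E(t)=\int_0^\infty K_n(iy)y^{t-1}\,dy
=N\,\frac{i^k\,\Gamma(k-1)}{(4\pi)^{k-1}(2\pi)^{r_2}}\sum_{f\in\mathcal F_k}\frac{L(k-t,f)L(k-s,f)}{\Gamma(s)\Gamma(t)\langle f,f\rangle}\,\frac{a_f(n)}{n^{k-s-1}}.
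\]
Inserting Lemmas~\ref{lem:regular} and~\ref{lem:boundary} and dividing by $N\neq0$ gives \eqref{eq:main}. \qed

\begin{thebibliography}{99}

\bibitem{BF} O.~Balkanova and D.~Frolenkov, \emph{Moments of $L$-functions and the Liouville--Green method}, J. Eur. Math. Soc. \textbf{23} (2021), 1333--1380; arXiv:1610.03465.

\bibitem{DO} N.~Diamantis and C.~O'Sullivan, \emph{Kernels of $L$-functions of cusp forms}, Math. Ann. \textbf{346} (2010), 897--929.

\bibitem{FKL} K.~Fedosova and K.~Klinger-Logan, \emph{Convolution identities for complex-indexed divisor functions and modular graph functions}, arXiv:2512.21413 (2025).

\bibitem{FKLR} K.~Fedosova, K.~Klinger-Logan and D.~Radchenko, \emph{Convolution identities for divisor sums and modular forms}, Proc. Natl. Acad. Sci. USA \textbf{121} (2024), no.~44, e2322320121.

\bibitem{Fu} S.~Fukuhara, \emph{Explicit formulas for Hecke operators on cusp forms, Dedekind symbols and period polynomials}, J. Reine Angew. Math. \textbf{607} (2007), 163--216.

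\bibitem{IS} H.~Iwaniec and P.~Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. \textbf{120} (2000), 155--177.

\bibitem{KR} M.~Knopp and S.~Robins, \emph{Easy proofs of Riemann's functional equation for $\zeta(s)$ and of Lipschitz summation}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1915--1922.

\bibitem{KZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Horwood, Chichester, 1984, 197--249.

\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov/}.

\bibitem{Wei} Z.~Wei, \emph{A note on a classical relative trace formula}, arXiv:2502.18593 (2025).

\bibitem{WYZ} Z.~Wei, L.~Yang and S.~Zhao, \emph{Relative trace formula and uniform non-vanishing of central $L$-values of Hilbert modular forms}, arXiv:2410.09593 (2024).

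\end{thebibliography}

\end{document}
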